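\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bx}{\mathbf x}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sF}{\mathsf F}
\newcommand{\sh}{\mathsf h}
\newcommand{\su}{\mathsf u}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large expanding solutions]{Large expanding solutions to the compressible Navier--Stokes equations with degenerate viscosities in spherical symmetry: global regularity and inviscid limit}
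\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study spherically symmetric motions of a viscous isentropic gas surrounded by vacuum in $\R^n$, $n\ge2$. The pressure and the viscosities are proportional to $\rho^\gamma$, and the viscosities obey the Bresch--Desjardins relation. For every $\gamma>1$ and all smooth initial data with a physical vacuum boundary, \emph{of arbitrary size}, we prove that there is a unique global solution which is smooth up to the center and up to the free boundary. Every such solution expands and approaches a free flow. As the viscosity vanishes, the solutions converge at a linear rate to the solution of the Euler equations for as long as the latter is smooth. Along a subsequence they converge for all time to a finite-energy weak solution.

For these viscosities, this removes the assumption of closeness to an affine motion from the global existence and inviscid limit theorems of Hu--Xin--Yuan. The main observation is that the momentum equation can be integrated in time. The result is a porous medium equation whose drift is the difference between the flow map and an average of its own past. Since the flow map is monotone, this drift has a one-sided gradient bound, and three maximum principles then exclude implosion, cavitation and degeneration of the vacuum boundary.
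\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite mass of viscous isentropic gas which fills a moving domain $\Omega(t)\subset\R^n$ and is surrounded by vacuum is described by the free boundary problem
\begin{equation}\label{CNS}
\begin{cases}
\rho_t+\dv(\rho\bu)=0,\quad \rho>0&\text{in }\Omega(t),\\
(\rho\bu)_t+\dv(\rho\bu\otimes\bu)+\dv\mathfrak S=0&\text{in }\Omega(t),\\
\rho=0,\quad \mathfrak S\boldsymbol\nu=0,\quad \mathcal V=\bu\cdot\boldsymbol\nu&\text{on }\partial\Omega(t),\\
(\rho,\bu)=(\rho_0,\bu_0)&\text{at }t=0 .
\end{cases}
\end{equation}
The unknowns are the density $\rho$, the velocity $\bu$ and the domain. We write $\boldsymbol\nu$ for the outer normal and $\mathcal V$ for the normal speed of the boundary, and
\[
\mathfrak S=p\,\mathbb I-\mu(\nabla\bu+\nabla\bu^T)-\lambda\dv\bu\,\mathbb I,\qquad p=A\rho^\gamma,\qquad A>0,\ \gamma>1 .
\]
Kinetic theory suggests viscosities of the form $\mu=\bar\mu\rho^\delta$, $\lambda=\bar\lambda\rho^\delta$. We take $\delta=\gamma$, the exponent for which affine motions exist, and we impose the Bresch--Desjardins (BD) relation $\lambda=2(\rho\mu'-\mu)$. Thus
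\begin{equation}\label{visc}
\mu=\bar\mu\rho^\gamma,\qquad \lambda=2(\gamma-1)\bar\mu\rho^\gamma,\qquad \bar\mu>0 .
\end{equation}
Let $h=\frac{A\gamma}{\gamma-1}\rho^{\gamma-1}$ be the enthalpy. The boundary is called a \emph{physical vacuum} if $-\infty<\partial_{\boldsymbol\nu}h<0$ on it.

\subsection{Previous work}

\subsubsection{Problems without a free boundary}
Bresch and Desjardins \cite{BD} found that their relation yields a second entropy, which is the energy of an effective velocity. For power-law viscosities this links the continuity equation to the porous medium equation; see Haspot--Zatorska \cite{HZ}. In one dimension, global strong solutions away from vacuum were obtained for strongly degenerate viscosities by Constantin, Drivas, Nguyen and Pasqualotto \cite{CDNP} under a one-sided condition on the data. Burtea and Haspot \cite{BH} treated general data by means of a one-sided bound involving the derivative of the effective velocity.

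In several dimensions the center is a real obstacle even under spherical symmetry, since smooth flows with constant viscosities can implode \cite{MRRS}. For BD viscosities, large symmetric regular solutions have recently been constructed by Huang--Meng--Zhang \cite{HMZ}, by Chen--Zhang--Zhu \cite{CZZ2}, and, for superlinear viscosities with far-field vacuum, by Huang--Li \cite{HL}. These works do not involve a physical vacuum boundary.

\subsubsection{The vacuum free boundary problem}
For the Euler equations with a physical vacuum, local well-posedness is due to Coutand--Shkoller \cite{CS} and Jang--Masmoudi \cite{JM}. Global solutions near the affine motions of Sideris \cite{Sid} were found by Had\v zi\'c--Jang \cite{HJ} and Shkoller--Sideris \cite{SS}. For degenerate viscosities, most global regularity results are perturbative. Examples are the results near Lane--Emden stars \cite{LXZ} and near expanding stars \cite{Cao}.

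For large data, global classical solutions with a physical vacuum are known for the shallow water viscosity $\delta=1$. See Xin--Zhang--Zhu \cite{XZZ} in one dimension, and Chen--Zhang--Zhu \cite{CZZ} for symmetric flows in two and three dimensions with $\gamma$ in a range above $4/3$. We know of no such result for $\delta>1$. In that range the kinematic viscosity $\mu/\rho$ vanishes on the boundary, and the BD entropy gives no lower bound for the density.

\subsubsection{The inviscid limit}
Chen and Perepelitsa \cite{CP} built a compensated compactness framework for finite-energy solutions. It was applied to density-dependent viscosities in one dimension in \cite{HPWWZ}, and to spherically symmetric flows in \cite{CW,CHWY}, where the viscous solutions are weak solutions.

\subsection{Affine solutions and motivations}
Hu, Xin and Yuan \cite{HXY} recently studied \eqref{CNS} with $n=3$ and $\delta=\gamma$. They proved that small spherically symmetric perturbations of an expanding affine motion are global. They also proved that these solutions converge to Euler solutions on finite time intervals, at a rate proportional to the viscosity. Their estimates are uniform in the viscosity and rest on the stabilizing effect of the expansion, so the data have to be close to an affine motion.

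This leaves open what happens for general data. An inviscid gas can form shocks and can focus at the center. A viscosity which degenerates as fast as the pressure might fail to prevent an implosion, a new vacuum region inside the gas, or a loss of the physical vacuum condition. We show that under \eqref{visc} none of these ever occurs. We then determine the behavior of the solutions for large time and for small viscosity, again with no restriction on the size of the data.

\section{Main results}

\subsection{Lagrangian reformulation}\label{sec-lag}
Let $\Omega(t)$ be the ball of radius $R(t)$, and let $\rho=\rho(t,r)$ and $\bu=u(t,r)\bx/r$ with $r=|\bx|$. We assume:
\begin{equation}\label{data}
\begin{gathered}
h_0\text{ and }\bu_0\text{ are spherically symmetric and $C^\infty$ on the closed ball }\overline{\Omega(0)},\\
h_0>0\text{ in }\Omega(0),\qquad h_0(R(0))=0,\qquad h_0'(R(0))<0 .
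\end{gathered}
\end{equation}
Put $\eps=2\bar\mu/A$. Since $\nabla\bu$ is symmetric, the viscous stress is $\eps p\,(\nabla\bu+(\gamma-1)\dv\bu\,\mathbb I)$. With $D_t$ the material derivative, the momentum equation is
\begin{equation}\label{mom}
\rho D_tu+p_r=\eps\gamma\,(p\dv\bu)_r-\eps(n-1)\,p_r\,\frac ur .
\end{equation}

Multiplying $\rho$ by a constant changes $A$ and $\bar\mu$ but not $h$ or $\eps$. We use this to fix $A=(\gamma-1)^2/(4\gamma)$. The dilation $(r,u,h)\mapsto(\ell r,\ell u,\ell^2h)$ preserves the equations and $\eps$, and it changes the mass. So we may assume that the mass equals that of the density $\bar\rho$ on the unit ball whose enthalpy is $\bar h=(1-x^2)/2$. This is only a choice of labels: $\rho_0$ need not resemble $\bar\rho$.

Define the flow map $r(t,x)$, $0\le x\le1$, by
\[
\int_0^{r(t,x)}\rho(t,r')\,r'^{\,n-1}dr'=\int_0^x\bar\rho(x')\,x'^{\,n-1}dx'=:m(x).
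\]
Then $r_t=u$. The initial map $r_0$ is a smooth odd diffeomorphism. Indeed, for both $\rho_0$ and $\bar\rho$, the inner mass to the power $1/n$ is a smooth odd coordinate near the center, and the outer mass to the power $(\gamma-1)/\gamma$ is a smooth coordinate near the boundary. Set
\begin{equation}\label{notation}
\begin{gathered}
a=\frac rx,\qquad g=r_x,\qquad J=a^{n-1}g=\frac{\bar\rho}{\rho},\qquad P=J^{-\gamma},\qquad y=x^2,\\
\beta=\frac{\gamma-1}{2\gamma},\qquad \omega=\beta(1-x^2),\qquad \Gamma=1+n(\gamma-1).
\end{gathered}
\end{equation}
Let $\Pi=h_r=p_r/\rho$ be the Eulerian gradient of the enthalpy. We have $\rho^{-1}\partial_r=r^{n-1}\partial_m$ and $p=\omega\bar\rho P$, with $(\omega\bar\rho)_x=-x\bar\rho$. Hence
\begin{equation}\label{Pi}
\Pi=r^{n-1}p_m=a^{n-1}(\omega P_x-xP).
\end{equation}
Since $\gamma p\dv\bu=-D_tp$, the right side of \eqref{mom} divided by $\rho$ equals
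\[
-\eps r^{n-1}\partial_mD_tp-\eps(n-1)r^{n-2}u\,p_m=-\eps D_t\Pi .
\]
Therefore \eqref{CNS} becomes, in the variables $(t,x)$,
\begin{equation}\label{main}
r_{tt}+\Pi+\eps\,\Pi_t=0,\qquad (r,r_t)|_{t=0}=(r_0,u_0\circ r_0).
\end{equation}
This has the form of the parabolic regularization used in \cite{CS}. The case $\eps=0$ is the Euler system.

\subsection{Main theorems}
We write $\|\cdot\|$ for the norm of $L^2(dm)$. For a radial function $f$ we write $\int f=\int_0^\infty f\,r^{n-1}dr$. The density is extended by zero outside $\Omega(t)$.

\begin{definition}
A \emph{smooth solution} on a time interval $I$ is a solution of \eqref{main} such that $a$ is a $C^\infty$ function of $(t,y)\in I\times[0,1]$, and $a>0$, $g>0$.
\end{definition}

For such a solution $h$ and $\bu$ are $C^\infty$ on $\overline{\Omega(t)}$, the boundary is a physical vacuum, and $\mathfrak S=0$ on it. So all conditions in \eqref{CNS} hold classically.

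\begin{theorem}[Global existence]\label{thm1}
Let $n\ge2$, $\gamma>1$ and $\eps>0$, and assume \eqref{visc} and \eqref{data}. Then \eqref{main} has a unique smooth solution on $[0,\infty)$. There is a constant $C$, depending on $n,\gamma,\eps$ and the data, such that for all $t\ge0$ and $x\in[0,1]$,
\begin{equation}\label{bounds}
C^{-1}e^{-Ct}\le\ \frac{r(t,x)}{x},\quad r_x(t,x),\quad -h_r(t,R(t))\ \le Ce^{Ct}.
\end{equation}
\end{theorem}

\begin{theorem}[Expansion]\label{thm2}
Let $\kappa=\min\{n(\gamma-1),2\}$. For each solution of Theorem \ref{thm1} there is a nondecreasing function $r_\infty\in L^2(dm)$, not identically zero, such that
\begin{equation}\label{scatter}
\Big\|\frac{r(t)}t-r_\infty\Big\|^2+\|r_t(t)-r_\infty\|^2+\int\rho^\gamma(t)\le Ct^{-\kappa}\qquad(t\ge1).
\end{equation}
The constant is uniform for $\eps$ in bounded sets. In particular, $\liminf_{t\to\infty}R(t)/t>0$. If $\gamma\le1+2/n$, then $t^n\rho(t,t\,\cdot)$ converges weakly in $L^\gamma(\R^n)$ to a density which carries the whole mass.
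\end{theorem}

\begin{definition}
A pair $(\rho,\mathbf m)$, with $\rho\ge0$ and $\mathbf m=0$ a.e.\ on $\{\rho=0\}$, is a \emph{finite-energy weak solution} of the Euler equations if it solves them in the sense of distributions on $[0,\infty)\times\R^n$ with data $(\rho_0,\rho_0\bu_0)$, and its energy is at most the initial energy for a.e.\ $t$.
\end{definition}

\begin{theorem}[Inviscid limit]\label{thm3}
Fix data satisfying \eqref{data}, and let $r^\eps$, $\eps\in(0,1]$, be the solutions of Theorem \ref{thm1}.
\begin{enumerate}
\item[(i)] If \eqref{main} with $\eps=0$ has a smooth solution $r^0$ on $[0,T]$, then
\[
\sup_{0\le t\le T}\|r^\eps-r^0\|+\Big(\int_0^T\|r^\eps_t-r^0_t\|^2dt\Big)^{1/2}\le C_T\,\eps .
\]
\item[(ii)] Every sequence $\eps\to0$ has a subsequence along which $(\rho^\eps,\rho^\eps\bu^\eps)$ converges, a.e.\ and in $L^1_{\rm loc}([0,\infty)\times\R^n)$, to a global finite-energy weak solution of the Euler equations. The flow maps converge to a limit $r^*$ uniformly in time:
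\begin{equation}\label{unif}
\sup_{t\ge0}\ \frac{\|r^\eps(t)-r^*(t)\|_{L^\ell(dm)}}{1+t}\longrightarrow0\qquad\text{for all }\ell\in[1,2).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
The initial density need not be monotone, and the initial velocity may be large and directed towards the center. No compatibility condition is imposed at the boundary. Part (ii) of Theorem \ref{thm3} covers all times, including those after the Euler solution has become singular.
\end{remark}

\begin{remark}[Scope]
The results of \cite{HXY} allow every admissible ratio $\bar\lambda/\bar\mu$ and give convergence in stronger norms, but they need small data. We allow all data, but only the ratio in \eqref{visc}. For other ratios the viscous term is a multiple of $r^{-k}(r^k\Pi)_t$ with $k\ne0$; compare \cite{LXZ}. The integration in time used below then produces a term quadratic in $u$, which we cannot control. The large data problem for those ratios, and the one without symmetry, are not settled here. We do not claim that \eqref{bounds} is sharp, or that the limit in Theorem \ref{thm3}(ii) is unique after a singularity.
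\end{remark}

\subsection{Strategy and main ideas}

\subsubsection{Integration in time}
The BD effective velocity $v=r_t+\eps\Pi$ satisfies $\eps v_t=r_t-v$. The right side contains the time derivative of the flow map, so we can integrate once more. The function $z=r-\eps v$ solves $\eps z_t=r-z$. Hence
\begin{equation}\label{memory}
z(t)=e^{-t/\eps}z(0)+\frac1\eps\int_0^te^{-(t-t')/\eps}\,r(t')\,dt',\qquad r_t=-\eps\Pi+\frac{r-z}\eps .
\end{equation}
The second equation is the porous medium equation in Lagrangian form, with drift $(r-z)/\eps$. The flow map is positive and increasing at all past times. So $z/x$ and $z_x$ are bounded below by the initial data alone, and this bounds the divergence of the drift from above. In one dimension the resulting bound is close to the effective pressure estimate of \cite{BH}.

\subsubsection{Three maximum principles}
We first bound $a$ from both sides by comparison with affine maps. This is a form of the mass comparison principle for the porous medium equation \cite{Vaz}. The one-sided bound on the drift then gives an upper bound for $J$, which excludes cavitation. The same argument does not give a lower bound for $J$, because a geometric term has the wrong sign when $n\ge3$. We use instead the normalized radial Piola stress $\Sigma=a^{n-1}P$. For this quantity the geometric terms have the right sign wherever the gas is strongly compressed in the radial direction.

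\subsubsection{The center and the boundary}
In the variable $y=x^2$, the function $P$ solves a diffusion equation which degenerates like $y(1-y)$ at both ends. An oscillation estimate and a two-point maximum principle turn bounds for $P$ into bounds for its derivatives. No weighted Sobolev spaces are needed.

\subsection{Structure of the paper}
Section \ref{sec-pre} contains the linear estimates and the local theory. Section \ref{sec-basic} gives the energy identities and the pointwise bounds, and Section \ref{sec-high} bounds the derivatives. The theorems are proved in Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

\subsection{A degenerate linear equation}
Consider, for $y\in[0,1]$,
\begin{equation}\label{lin}
f_t=\sA\,y(1-y)f_{yy}+\sB f_y+\sF,\qquad \sA>0,\qquad \sB(t,0)\ge0\ge\sB(t,1).
\end{equation}
The signs of $\sB$ imply that
\begin{equation}\label{mp}
\sA\,y(1-y)f_{yy}+\sB f_y\le0\quad\text{at every maximum point of $f(t,\cdot)$ in $[0,1]$.}
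\end{equation}
So the maximum principle holds with no boundary condition. We use three classical facts.

\smallskip\noindent
\textbf{(F1)} If $\sA,\sB,\sF$ are smooth and independent of $t$, then \eqref{lin} has a solution in $C^\infty([0,\infty)\times[0,1])$ for every smooth initial value \cite{Eth,EM}.

\smallskip\noindent
\textbf{(F2)} Let $f_t=\mathsf af_{yy}+\mathsf bf_y+\mathsf c$ in a rectangle, with $\mathsf a$, $1/\mathsf a$ and $\mathsf b$ bounded. Then an interior H\"older seminorm of $f$ is at most $C(\osc f+\sup|\mathsf c|)$. If $f\ge0$, then $f(t_1,y_1)\le C(f(t_2,y_2)+\sup|\mathsf c|)$ for interior points with $t_1<t_2$. The constants depend only on the coefficient bounds, the distances to the parabolic boundary and a lower bound for $t_2-t_1$ (Krylov--Safonov \cite{KS}).

\smallskip\noindent
\textbf{(F3)} Bounded solutions of $f_t=\dv(\mathsf a\nabla f+X)$ in a cylinder of $\R\times\R^n$, with $\mathsf a$, $1/\mathsf a$ and $X$ bounded, satisfy an interior H\"older estimate which depends only on these bounds and on $\sup|f|$ (De Giorgi--Nash; \cite[Ch.~III]{LSU}).

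\smallskip
In the next two lemmas, $f$ is a smooth solution of \eqref{lin} on $[0,T)\times[0,1]$ with $T<\infty$, and
\[
\Lambda^{-1}\le\sA\le\Lambda,\qquad |f|+|\sB|+|\sF|\le\Lambda .
\]
The first lemma is a one-dimensional version of estimates of Daskalopoulos--Lee \cite{DL}. The second uses Kruzhkov's doubling of the space variable \cite{Kr}.

\begin{lemma}\label{lem-H}
Suppose that $\sB\le-\Lambda^{-1}$ for $y\ge1-\Lambda^{-1}$. Then there is $\vartheta>0$ such that $\sup_{t<T}\|f(t)\|_{C^\vartheta[1/4,1]}<\infty$. If $\sB\ge\Lambda^{-1}$ for $y\le\Lambda^{-1}$, the same holds on $[0,3/4]$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first claim. By (F2) and the smoothness of $f$, we only need to consider $t_1\in[T/2,T)$ and small $d=1-y$. Put $L=2\Lambda+4$ and $Q_\varrho=[t_1-L\varrho,t_1]\times\{0\le d\le\varrho\}$, with $\varrho$ small. Rescale $t$ and $d$ by $\varrho$, so that $Q_\varrho$ becomes $[0,L]\times[0,1]$. The equation becomes
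\[
f_t=\sA'd\,f_{dd}+\sB'f_d+\sF',\qquad (2\Lambda)^{-1}\le\sA'\le\Lambda,\quad \Lambda^{-1}\le\sB'\le\Lambda,\quad|\sF'|\le\Lambda\varrho .
\]
Let $\varpi$ be the oscillation of $f$ on this rectangle. Replacing $f$ by $f-\inf f$ or by $\sup f-f$, we may assume that $0\le f\le\varpi$ and $f(1,\frac12)\ge\varpi/2$. By (F2),
\[
f(t,\tfrac12)\ge c\varpi-C\varrho\qquad(2\le t\le L),
\]
where we may take $C\ge\Lambda$. Put $c_1=c\Lambda/L$ and
\[
\psi=c_1\varpi\Big(d-\frac12+\frac{t-2}\Lambda\Big)-C\varrho\,(t-1)\qquad\text{on }[2,L]\times[0,\tfrac12].
\]
Since $\sB'\ge\Lambda^{-1}$, the function $\psi$ is a subsolution. It lies below $f$ at $t=2$ and at $d=\frac12$, and no condition is needed at $d=0$. Hence $f\ge\psi$. For $t\ge L/2=\Lambda+2$ this gives $f\ge c_1\varpi/2-CL\varrho$. In the original variables,
\[
\osc_{Q_{\varrho/2}}f\le(1-c_1/2)\osc_{Q_\varrho}f+CL\varrho .
\]
Iteration yields $\osc_{Q_\varrho}f\le C\varrho^\vartheta$ for some $\vartheta\in(0,1)$. This bounds $|f(t_1,d)-f(t_1,d')|$ as required when $d\le3d'/4$. When $3d'/4<d<d'$, apply (F2) in the rescaled rectangle $Q_{2d'}$, and decrease $\vartheta$ if necessary.
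\end{proof}

\begin{lemma}\label{lem-L}
Suppose that $\|\sB(t)\|_{C^\vartheta}+\|\sF(t)\|_{C^\vartheta}\le\Lambda$ for some $\vartheta\in(0,1)$ and all $t<T$. Then $f_y$ is bounded on $[0,T)\times[0,1]$.
\end{lemma}

\begin{proof}
Let $\varphi(d)=K(d-d^{1+\vartheta/2})$ on $[0,d_0]$. Take $d_0\le1/2$ so small that $K/2\le\varphi'\le K$. Take $K\ge1$ so large that $\varphi(d_0)>2\Lambda$ and $K>2\sup|f_y(0,\cdot)|$. We claim that
\[
\Psi=f(t,y)-f(t,y')-\varphi(y-y')\le0\qquad\text{for }0\le d:=y-y'\le d_0 .
\]
This holds for $t=0$, for $d=0$ and for $d=d_0$. Suppose that $\Psi$ has a positive maximum over $t\le t_1$. There $\Psi_t\ge0$ and $0<d<d_0$. If $y<1$, then $f_y(y)=\varphi'$ and $f_{yy}(y)\le\varphi''$. If $y=1$, then $f_y(1)\ge\varphi'$ and $\sB(1)\le0$. Similarly, $f_y(y')=\varphi'$ and $-f_{yy}(y')\le\varphi''$ if $y'>0$, while $f_y(0)\ge\varphi'$ and $\sB(0)\ge0$ if $y'=0$. Note also that $y(1-y)+y'(1-y')\ge d/2$. In all cases, therefore,
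\[
\Psi_t\le\frac{d}{2\Lambda}\varphi''+\Lambda d^\vartheta(\varphi'+1)\le-\frac{K\vartheta}{4\Lambda}d^{\vartheta/2}+2\Lambda Kd^\vartheta .
\]
This is negative if $d_0$ is small in terms of $\Lambda$ and $\vartheta$, a contradiction. The same argument applies to $-f$, so $|f_y|\le K$.
\end{proof}

\subsection{The reduced system and local existence}\label{sec-red}
The change $(t,r)\mapsto(t/\eps,r/\eps)$, followed by the normalization of the mass, reduces Theorem \ref{thm1} to the case $\eps=1$. We assume $\eps=1$ in this subsection and in Sections \ref{sec-point} and \ref{sec-high}.

Let $z=r-r_t-\Pi$. Then \eqref{main} is equivalent to
\begin{equation}\label{red}
r_t=-\Pi+r-z,\qquad z_t=r-z .
\end{equation}
Put $\zeta=z/x$ and $\chi=z_x$. Their initial values are smooth functions of $y$. By \eqref{Pi},
\begin{equation}\label{eq-a}
a_t=a^{n-1}(P-2\omega P_y)+a-\zeta,\qquad \zeta_t=a-\zeta,\qquad \chi_t=g-\chi .
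\end{equation}
Next, $J_t=x^{1-n}(r^{n-1}r_t)_x=(n+2y\partial_y)(a^{n-1}a_t)$ and $2ya_y=g-a$. Set
\begin{gather*}
s=\frac ga,\qquad\Theta=2-n+(2n-2)s,\qquad b=2\beta(1-y)\Theta-2(1+2\beta)y,\\
F_0=nJ-a^{n-1}\chi-(n-1)\frac{J\zeta}a .
\end{gather*}
Then
\begin{equation}\label{eq-J}
J_t=-a^{2n-2}\big\{4\beta\,y(1-y)P_{yy}+b\,P_y\big\}+a^{2n-2}\Theta P+F_0 .
\end{equation}
The function $a$ is recovered from $P$ by
\begin{equation}\label{a-from-P}
a(y)^n=n\int_0^1\tau^{n-1}P(\tau^2y)^{-1/\gamma}\,d\tau,
\end{equation}
and $g=P^{-1/\gamma}a^{1-n}$. In particular $s=1$ at $y=0$, so that
\begin{equation}\label{b-sign}
b|_{y=0}=2\beta n>0,\qquad b|_{y=1}=-2(1+2\beta)<0 .
\end{equation}
Since $P_t=-\gamma P^{1+1/\gamma}J_t$, equation \eqref{eq-J} takes the form \eqref{lin}:
\begin{equation}\label{eq-P}
P_t=\sA\,y(1-y)P_{yy}+\sB P_y+\sF,\qquad (\sA,\sB)=\gamma P^{1+1/\gamma}a^{2n-2}\,(4\beta,b).
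\end{equation}
Here $\sA,\sB,\sF$ are smooth functions of $(y,P,a,\zeta,\chi)$ for $P,a>0$. They contain no derivative of these quantities.

Conversely, let $(P,\zeta,\chi)$ be smooth, with the initial values given by the data, and let it solve \eqref{eq-P} and the last two equations of \eqref{eq-a}, with $a$ defined by \eqref{a-from-P}. Then $\chi=(x\zeta)_x$, since both sides solve the same ordinary differential equation. So \eqref{eq-J} says that $r^{n-1}(r_t+\Pi-r+z)$ is independent of $x$. This function vanishes at $x=0$, and \eqref{red} follows.

\begin{proposition}\label{prop-local}
For smooth initial values $(P,\zeta,\chi)$ with $P>0$, this system has a unique smooth solution on an interval $[0,T_0]$. The time $T_0$ depends only on a lower bound for $P$ and on a bound for the $C^2$ norm of the initial values.
\end{proposition}

\begin{proof}
Divide the time axis into short steps. On each step, freeze $\sA,\sB,\sF$ at their values at the start of the step, and solve \eqref{eq-P} by (F1) and \eqref{b-sign}. Then compute $a,g,\zeta,\chi$ from \eqref{a-from-P} and \eqref{eq-a}.

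Let $N_k(t)$ be the supremum over $[0,t]$ of the $C^k$ norm of $(P,\zeta,\chi)$. We work as long as $P\ge\frac12\min P(0)$. The function $\partial_y^kP$ solves an equation of the form \eqref{lin} with drift $\sB+k(\sA\,y(1-y))_y$, which has the required signs at the endpoints. The source contains derivatives of order at most $k$. It is bounded by a function of $N_2$ if $k\le2$, and by $C(N_{k-1})(1+N_k)$ if $k\ge3$. Also $|P_t|\le C(N_2)$. By \eqref{mp}, $N_2$ stays bounded and $P$ stays above $\frac12\min P(0)$ on an interval $[0,T_0]$ independent of the step size. Gr\"onwall's inequality and induction then bound every $N_k$ on the same interval. The Arzel\`a--Ascoli theorem gives a solution as the step size tends to zero. It is smooth in $t$ by the equations.

For two smooth solutions, the difference of the functions $P$ solves \eqref{lin} with a source bounded by a constant times its own supremum over earlier times. Uniqueness follows from \eqref{mp}.
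\end{proof}

\subsection{Weak entropies}
Let $\theta=(\gamma-1)/2$. For a function $\phi$ of $\xi\in[-1,1]$, put
\[
\langle\phi\rangle=\int_{-1}^1\phi(\xi)\,(1-\xi^2)^{\frac{3-\gamma}{2(\gamma-1)}}\,d\xi .
\]
Below, $\psi$ and $\psi'$ are evaluated at $u+\rho^\theta\xi$. The weak entropy pairs of the one-dimensional Euler system are \cite{LPT}
\[
\eta^\psi=\rho\langle\psi\rangle,\qquad q^\psi=\rho\langle(u+\theta\rho^\theta\xi)\psi\rangle .
\]
For $\psi\in C_c^\infty(\R)$ one has $|\eta^\psi|\le C\rho$ and $|q^\psi|\le C\rho(1+\rho^\theta)$, and $|q^\psi|\le C\rho$ if $\gamma\le3$. We use the following theorem.

\begin{lemma}[Chen--Perepelitsa \cite{CP}; see also \cite{CW}]\label{lem-CP}
Let $(\rho^\eps,u^\eps)$, $\rho^\eps\ge0$, be defined for $t>0$ and $r>0$. Suppose that $(\rho^\eps)^{\gamma+1}$, $(\rho^\eps)^{\gamma+\theta}$ and $\rho^\eps|u^\eps|^3$ are bounded in $L^1_{\rm loc}$. Suppose also that $\partial_t\eta^\psi+\partial_rq^\psi$ is precompact in $H^{-1}_{\rm loc}$ for every $\psi\in C_c^\infty(\R)$. Then a subsequence of $(\rho^\eps,\rho^\eps u^\eps)$ converges almost everywhere.
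\end{lemma}

\section{Basic estimates}\label{sec-basic}

\subsection{Energy identities}
Here $\eps>0$ is arbitrary. Put $|\nabla\bu|^2=u_r^2+(n-1)u^2/r^2$ and
\begin{gather*}
W=\frac1{\gamma-1}\int p,\qquad E=\frac12\|r_t\|^2+W,\\
D=\eps\int p\,\big(|\nabla\bu|^2+(\gamma-1)(\dv\bu)^2\big).
\end{gather*}

\begin{lemma}\label{lem-energy}
Every smooth solution satisfies
\begin{gather}
E'+D=0,\qquad \frac d{dt}\Big(\frac12\|r_t+\eps\Pi\|^2+W\Big)+\eps\|\Pi\|^2=0,\label{energy}\\
\frac{d^2}{dt^2}\,\frac12\|r\|^2=\|r_t\|^2+(\Gamma-1)W+\eps\Gamma W'.\label{virial}
\end{gather}
\end{lemma}

\begin{proof}
We have $W'=-\int p\dv\bu=\int r_t\Pi\,dm$, and $p$ vanishes on the boundary. Testing the momentum equation with $\bu$ gives the first identity. Testing it with $\bx$ gives \eqref{virial}, because the trace of the viscous stress is $\eps\Gamma p\dv\bu$. For the second identity, multiply $(r_t+\eps\Pi)_t=-\Pi$ by $r_t+\eps\Pi$.
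\end{proof}

\subsection{Pointwise bounds}\label{sec-point}

\begin{proposition}\label{prop-point}
Let $\eps=1$. A smooth solution on $[0,T)$ satisfies
\[
C^{-1}e^{-Ct}\le a,\ g\le Ce^{Ct},
\]
where $C$ depends on $n$, $\gamma$ and the data, but not on $T$.
\end{proposition}

\begin{proof}
Let $M_0$ bound $|\zeta|$ and $|\chi|$ at $t=0$. Since $a>0$ and $g>0$, \eqref{eq-a} gives
\begin{equation}\label{one-sided}
-M_0e^{-t}\le\zeta\le M_0+\sup_{[0,t]\times[0,1]}a,\qquad -M_0e^{-t}\le\chi\le M_0+\sup_{[0,t]\times[0,1]}g .
\end{equation}
We use the standard fact that the maximum of a smooth function over $[0,1]$ is locally Lipschitz in $t$, and that its derivative equals, for a.e.\ $t$, the time derivative at a maximum point.

\smallskip
\emph{Step 1. Bounds for $a$.} We claim that
\begin{equation}\label{a-ext}
a^{n-1}(P-2\omega P_y)\le a^{-\Gamma}\quad\text{at a maximum point of }a(t,\cdot),
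\end{equation}
and that the reverse inequality holds at a minimum point. We have $g=a+2ya_y$ and
\[
J_y=(n-1)a^{n-2}ga_y+a^{n-1}(3a_y+2ya_{yy}).
\]
At a maximum point with $y<1$ we have $g=a$, so $P=a^{-n\gamma}$. Moreover $J_y\le0$ there. Indeed, either $a_y=0$ and $a_{yy}\le0$, or $y=0$ and $J_y=(n+2)a^{n-1}a_y\le0$. Thus $P_y\ge0$, and \eqref{a-ext} follows. At a maximum point $y=1$ we have $\omega=0$ and $g\ge a$, so $P\le a^{-n\gamma}$ and \eqref{a-ext} holds again. The case of a minimum is symmetric.

By \eqref{eq-a}, \eqref{one-sided} and \eqref{a-ext}, $\overline a=\max_ya$ satisfies $\overline a'\le\overline a^{-\Gamma}+\overline a+M_0$. Hence $a\le Ce^t$, and so $\zeta\le C_1e^t$. Then $\underline a=\min_ya$ satisfies $\underline a'\ge\underline a^{-\Gamma}-C_1e^t$. This is positive whenever $\underline a<(C_1e^t)^{-1/\Gamma}$. We conclude that
\begin{equation}\label{a-bounds}
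ce^{-t/\Gamma}\le a\le Ce^t .
\end{equation}

\smallskip
\emph{Step 2. Upper bound for $g$.} A maximum point of $J$ is a minimum point of $P$. By \eqref{mp} and \eqref{b-sign}, the expression in braces in \eqref{eq-J} is nonnegative there. Since $\Theta\le(2n-2)g/a$, the lower bounds in \eqref{one-sided} give, at such a point,
\[
J_t\le(2n-2)a^{n-2}J^{1-\gamma}+nJ+M_0e^{-t}\Big(a^{n-1}+(n-1)\frac Ja\Big).
\]
By \eqref{a-bounds}, the right side is at most $C(J+e^{(n-1)t})$ when $J\ge1$. Hence $J\le Ce^{Ct}$. Therefore $g=Ja^{1-n}\le Ce^{Ct}$, and \eqref{one-sided} gives $\chi\le Ce^{Ct}$.

\smallskip
\emph{Step 3. Lower bound for $g$.} Let
\begin{equation}\label{Sigma}
\Sigma=a^{n-1}P=a^{-\Gamma}s^{-\gamma}=a^{-(\Gamma-\gamma)}g^{-\gamma}.
\end{equation}
Note that $\Gamma-\gamma=(n-1)(\gamma-1)>0$. Since $xa_x/a=s-1$, formula \eqref{Pi} reads
\begin{equation}\label{Pi-Sigma}
-\Pi=x\Sigma-\omega\Sigma_x-(n-1)\,\omega\Sigma\,\frac{1-s}x .
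\end{equation}
Fix $t_1<T$, and let $(t,x)$ be a maximum point of $\Sigma$ in $[0,t_1]\times[0,1]$. If $t=0$, then $\Sigma$ is bounded by the data. If $s\ge\gamma/\Gamma$ at this point, then $\Sigma\le Ca^{-\Gamma}\le Ce^{t_1}$. So assume that $t>0$ and $s<\gamma/\Gamma<1$. Then $x>0$, because $s=1$ at the center. Put
\[
Q=(n-1)\,\omega\,\frac{1-s}{x^2}\ge0 .
\]

Suppose first that $x<1$. Then $\Sigma_x=0$ and $\Sigma_{xx}\le0$. Since $a_x<0$, the identity $\Sigma=a^{-\Gamma}s^{-\gamma}$ gives $s_x>0$. Differentiating \eqref{Pi-Sigma}, we find
\[
-\Pi_x=\Sigma-\omega\Sigma_{xx}+(n-1)\Sigma\Big\{2\beta(1-s)+\frac{\omega s_x}x\Big\}+Q\Sigma\ \ge\ (1+Q)\Sigma .
\]
If $x=1$, then $\omega=Q=0$ and $\Sigma_x\ge0$, and
\[
-\Pi_x=\Sigma+(1+2\beta)\Sigma_x+2\beta(n-1)(1-s)\Sigma\ \ge\ \Sigma .
\]
In both cases $-\Pi/x=(1-Q)\Sigma$. So \eqref{red} gives
\[
g_t\ge(1+Q)\Sigma-\chi,\qquad a_t\ge(1-Q)\Sigma-\zeta .
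\]
Since $\Sigma_t\ge0$ at our point, the last form of \eqref{Sigma} yields
\[
0\ge\gamma\frac{g_t}g+(\Gamma-\gamma)\frac{a_t}a\ge\frac\gamma g(\Sigma-\chi)+\frac{\Gamma-\gamma}a(\Sigma-\zeta)+\frac{Q\Sigma}g\big(\gamma-(\Gamma-\gamma)s\big).
\]
The last term is nonnegative because $s<\gamma/\Gamma$. Hence $\Sigma\le\max\{\chi,\zeta\}\le Ce^{Ct_1}$ at this point.

We have shown that $\Sigma\le Ce^{Ct}$ everywhere. By \eqref{Sigma} and \eqref{a-bounds}, $g\ge ce^{-Ct}$.
\end{proof}

\section{Higher-order estimates}\label{sec-high}

\begin{proposition}\label{prop-high}
Let $\eps=1$, and consider a smooth solution on $[0,T)$ with $T<\infty$. Then $(P,\zeta,\chi)$ is bounded in $C^2([0,1])$, as a function of $y$, uniformly for $t<T$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop-point} and \eqref{one-sided}, the functions $P^{\pm1},a^{\pm1},\zeta,\chi$ are bounded. So $\sA^{\pm1},\sB,\sF$ in \eqref{eq-P} are bounded. By \eqref{a-from-P} and \eqref{eq-a}, a uniform bound for $P$ in $C^\vartheta$, $C^1$, $C^{1,\vartheta}$ or $C^2$ implies the same bound for $a,g,\zeta,\chi$, and hence for $\sA,\sB,\sF$. The exponent $\vartheta$ may decrease from step to step.

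\smallskip
\emph{Step 1. $P$ is H\"older continuous.} Since $\Theta$ is bounded, $\sB\le-c<0$ near $y=1$. So Lemma \ref{lem-H} bounds $P$ in $C^\vartheta[1/4,1]$. Near the center we do not yet know the sign of $\sB$, and we use the divergence structure instead. Regard $J$ as a radial function on the unit ball of $\R^n$, with variable $\bx$. By \eqref{eq-a},
\[
J_t=\dv(a^{n-1}a_t\,\bx)=\dv\Big\{\gamma\omega a^{2n-2}J^{-\gamma-1}\nabla J+a^{n-1}(a^{n-1}P+a-\zeta)\,\bx\Big\}.
\]
This equation is uniformly parabolic for $|\bx|\le3/4$. By (F3), $J$ is uniformly H\"older continuous in $x\in[0,1/2]$, and therefore in $y\in[0,1/4]$.

\smallskip
\emph{Step 2. $P_y$ is bounded.} Now $\sB$ and $\sF$ are bounded in $C^\vartheta$, so Lemma \ref{lem-L} applies. By \eqref{b-sign} and the continuity of $\sB$, we also have $\sB\ge c>0$ on a fixed neighborhood of $y=0$.

\smallskip
\emph{Step 3. $P_{yy}$ is bounded.} The function $f=P_y$ solves \eqref{lin} with the same $\sA$ and with drift and source
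\[
\sB_1=\sB+(1-2y)\sA+y(1-y)\sA_y,\qquad \sF_1=\sB_yP_y+\sF_y .
\]
By Step 2, $f$, $\sB_1$ and $\sF_1$ are bounded, $\sB_1\ge c$ near $y=0$, and $\sB_1\le-c$ near $y=1$. Lemma \ref{lem-H}, used at both ends, bounds $P_y$ in $C^\vartheta[0,1]$. Then $\sB_1$ and $\sF_1$ are bounded in $C^\vartheta$, and Lemma \ref{lem-L} bounds $P_{yy}$.
\end{proof}

\section{Proof of main theorems}\label{sec-proof}

\subsection{The existence}
By Proposition \ref{prop-local} there is a unique smooth solution on a maximal interval $[0,T)$. Suppose that $T<\infty$. Propositions \ref{prop-point} and \ref{prop-high} bound $P$ from below and bound $(P,\zeta,\chi)$ in $C^2$ on $[0,T)$. Proposition \ref{prop-local} then extends the solution beyond $T$, a contradiction. So $T=\infty$. The bounds \eqref{bounds} follow from Proposition \ref{prop-point}, since $-h_r(t,R(t))=\Sigma(t,1)$ by \eqref{Pi-Sigma}. This proves Theorem \ref{thm1}.\qed

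\subsection{The expansion}
We use the pseudo-conformal functional, as Chemin \cite{Che} did for the Euler equations. Put $I=\frac12\|r\|^2$ and
\[
\mathcal Q=I-tI'+t^2E=\tfrac12\|r-tr_t\|^2+t^2W .
\]
Since $|\nabla\bu|^2\ge(\dv\bu)^2/n$, we have $D\ge\frac{\eps\Gamma}n\int p(\dv\bu)^2$. By Lemma \ref{lem-energy},
\begin{align*}
\mathcal Q'&=(3-\Gamma)tW+\eps\Gamma t\int p\dv\bu-t^2D\\
&\le(2-\kappa)tW+\frac{n\eps\Gamma}4\int p\ \le\ \Big(\frac{2-\kappa}t+\frac{C\eps}{t^2}\Big)\mathcal Q .
\end{align*}
The energy bounds $\mathcal Q(1)$, so $\mathcal Q\le Ct^{2-\kappa}$ for $t\ge1$. Thus $W\le Ct^{-\kappa}$ and
\[
\|(r/t)_t\|=t^{-1}\|r_t-r/t\|\le Ct^{-1-\kappa/2}.
\]
Hence $r/t$ converges in $L^2(dm)$ to a nondecreasing function $r_\infty$, and \eqref{scatter} holds. If $\gamma\le1+2/n$, then $\kappa=n(\gamma-1)$. In that case \eqref{scatter} bounds $t^n\rho(t,t\,\cdot)$ in $L^\gamma$, and this density converges weakly to the image of $\bar\rho$ under the radial map $r_\infty$.

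It remains to show that $r_\infty\ne0$. Let $\varrho=\|r\|$. Since $W\to0$, the mass in any fixed ball tends to zero, so $\varrho\to\infty$. Also $|\varrho'|\le\|r_t\|\le C$. By \eqref{virial}, $\varrho\varrho''\ge(\Gamma-1)W+\eps\Gamma W'$. So the bounded function $\Psi=\varrho'-\eps\Gamma W/\varrho$ satisfies
\[
\Psi'\ge\frac W\varrho\Big(\Gamma-1+\eps\Gamma\frac{\varrho'}\varrho\Big)\ge c\,\frac W\varrho\qquad\text{for all large }t .
\]
Thus $\Psi$ is eventually increasing, and $W/\varrho$ is integrable in time. If $\Psi\le0$ for all large $t$, then $\varrho'\le\eps\Gamma W/\varrho$ and $\varrho$ is bounded, which is false. So $\Psi$ has a positive limit. Since $\varrho'\ge\Psi$, we get $\|r_\infty\|=\lim\varrho/t>0$. Finally, $R(t)\ge c\varrho(t)$. This proves Theorem \ref{thm2}.\qed

\subsection{The inviscid limit}
In this subsection $\partial_t$ is the Eulerian time derivative, we drop the superscript $\eps$, and constants are independent of $\eps\in(0,1]$.

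\subsubsection{Proof of Theorem \ref{thm3}(i)}
We use a relative version of the second identity in \eqref{energy}. Let $\Omega^0(t)$ and $p^0$ be the domain and the pressure of the Euler solution, with $p^0=0$ outside $\Omega^0(t)$. Extend the Euler velocity to a smooth radial field $\su$ with compact support. Extend the Euler enthalpy to a smooth radial function $\sh$ which is constant for large $r$ and satisfies
\[
\sh\le-c\min\{\operatorname{dist}(\cdot,\Omega^0(t)),1\}\quad\text{outside }\Omega^0(t).
\]
This is possible by the physical vacuum condition. The residuals
\[
R_1=\partial_t\su+\su\su_r+\sh_r,\qquad R_2=\partial_t\sh+\su\sh_r+(\gamma-1)\sh\dv\su
\]
are bounded and Lipschitz, and they vanish in $\Omega^0(t)$. Hence $R_1^2+|R_2|\le C\sh_-$, where $\sh_-=\max\{-\sh,0\}$. By Young's inequality,
\[
\mathcal W:=\frac p{\gamma-1}-\rho\sh+p^0\ \ge\ \rho\sh_-\ \ge\ 0 .
\]
Put
\[
\Xi=\Pi-\sh_r,\qquad w=u-\su+\eps\Xi,\qquad \mathcal H=\int\Big(\frac12\rho w^2+\mathcal W\Big).
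\]
Then $\mathcal H(0)=0$. We have $\frac d{dt}\int p^0=-(\gamma-1)\int p^0\dv\su$ and $\int\rho\su\Pi=-\int p\dv\su$. Together with the continuity equation, these give
\[
\frac d{dt}\int\mathcal W=\int\rho(w-\eps\Xi)\,\Xi-(\gamma-1)\int\mathcal W\dv\su-\int\rho R_2 .
\]
Since $D_t(u+\eps\Pi)=-\Pi$,
\[
D_tw=-\Xi-R_1-(w-\eps\Xi)(\su+\eps\sh_r)_r-\eps(\partial_t+\su\partial_r)\sh_r .
\]
Multiply this by $\rho w$, integrate, and add the previous identity. The terms $\int\rho w\Xi$ cancel, and the Cauchy--Schwarz inequality gives
\[
\mathcal H'+\frac\eps2\int\rho\,\Xi^2\le C(\mathcal H+\eps^2).
\]
By Gr\"onwall's inequality, $\mathcal H+\eps\int_0^T\!\int\rho\,\Xi^2\le C_T\eps^2$. Since $u-\su=w-\eps\Xi$, it follows that $\int_0^T\!\int\rho|u-\su|^2\le C_T\eps^2$. Finally,
\[
|r^\eps_t-r^0_t|\le|u-\su|(t,r^\eps)+C|r^\eps-r^0|,
\]
and Gr\"onwall's inequality in $L^2(dm)$ proves (i).\qed

\subsubsection{Proof of Theorem \ref{thm3}(ii)}
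We verify the hypotheses of Lemma \ref{lem-CP}, following the scheme of \cite{CP,CHWY}. The sign in Step 2 was observed by Schrecker \cite{Schr}. Fix $T>0$, and write $\iint$ for $\int_0^T\!\int$. The momentum equation is
\begin{equation}\label{mom2}
\rho D_tu+p_r=V:=r^{1-n}(r^{n-1}\sigma_1)_r-\frac{n-1}r\sigma_2,
\end{equation}
where $\sigma_1=\eps p(u_r+(\gamma-1)\dv\bu)$ and $\sigma_2=\eps p(u/r+(\gamma-1)\dv\bu)$. The density and the stresses vanish on the free boundary. So the identities below hold across it with no boundary terms.

\smallskip
\emph{Step 1. Consequences of the energy identities.} Note that $\rho\Pi^2=c\rho^{2\gamma-3}\rho_r^2$. By \eqref{energy},
\begin{equation}\label{u1}
E(t)+\eps^2\|\Pi(t)\|^2+\eps\iint p\,\big(|\nabla\bu|^2+\rho^{2\theta-2}\rho_r^2\big)\le C .
\end{equation}
Integrating $p_r=\rho\Pi$ from $r$ to $R(t)$ gives
\begin{equation}\label{u2}
\eps p(t,r)\le\eps\,r^{1-n}\int|\Pi|\,dm\le Cr^{1-n}.
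\end{equation}
The set $\{\rho>1\}$ has bounded measure. So Poincar\'e's inequality for $(\rho^{\gamma-1/2}-1)_+$, together with \eqref{u1}, gives
\begin{equation}\label{u3}
\eps\iint\rho^{2\gamma-1}\le C_T .
\end{equation}
Moreover, by the Cauchy--Schwarz inequality,
\begin{equation}\label{u4}
\iint(|\sigma_1|+|\sigma_2|)\le C_T\sqrt\eps .
\end{equation}

\smallskip
\emph{Step 2. Higher integrability of the velocity.} Every weak entropy pair satisfies
\begin{equation}\label{entropy}
\partial_t(r^{n-1}\eta^\psi)+\partial_r(r^{n-1}q^\psi)=(n-1)r^{n-2}G+r^{n-1}\langle\psi'\rangle V,
\end{equation}
where $G=\theta\rho^{1+\theta}\langle\xi(\psi-u\psi')\rangle$. Take $\psi(\tau)=\frac12\tau|\tau|$. Then $|\eta^\psi|\le C(\rho u^2+\rho^\gamma)$ and $q^\psi\ge c(\rho|u|^3+\rho^{\gamma+\theta})$; see \cite{LPT}. We also have $G\ge0$. To see this, put $k=\rho^\theta\xi$ and pair $\xi>0$ with $-\xi$. The two contributions add up to a positive multiple of
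\[
|u+k|(k-u)+|u-k|(k+u)=(|u|+k)\big(k-|u|+\big||u|-k\big|\big)\ge0 .
\]
Multiply \eqref{entropy} by $\phi=\min\{r,L\}$, integrate, and drop the term containing $G$. This gives
\[
\iint\phi'q^\psi\le C_L+C\iint\eps p\,|\nabla\bu|\Big(|(\phi\langle\psi'\rangle)_r|+\frac\phi r|\langle\psi'\rangle|\Big).
\]
We have $|\langle\psi'\rangle|\le C(|u|+\rho^\theta)$ and $|\langle\psi'\rangle_r|\le C(|u_r|+\rho^{\theta-1}|\rho_r|)$. Also $0\le\phi'\le\phi/r\le1$ and $|u|/r\le|\nabla\bu|$. So the last bracket is at most $C_L(|\nabla\bu|+\rho^{\theta-1}|\rho_r|+\rho^\theta)$. By \eqref{u1} and \eqref{u3},
\begin{equation}\label{u5}
\int_0^T\!\!\int_0^L(\rho|u|^3+\rho^{\gamma+\theta})\,r^{n-1}dr\,dt\le C_{T,L}.
\end{equation}

\smallskip
\emph{Step 3. Higher integrability of the density.} Let $0\le\phi\in C_c^\infty(0,\infty)$. Let $\mathfrak m(t,r)$ be the mass coordinate, so that $\mathfrak m$ is bounded, $D_t\mathfrak m=0$ and $\mathfrak m_r=\rho r^{n-1}$. Test \eqref{mom2} with $\phi\,\mathfrak m$. By \eqref{u1} and \eqref{u4}, every term is bounded except the one in which the derivative falls on $\mathfrak m$. Thus
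\[
\iint\phi\,r^{n-1}\rho\,(p-\sigma_1)\le C .
\]
Now $\rho|\sigma_1|\le\frac12\rho p+C(\eps\rho)\,\eps p|\nabla\bu|^2$, and $\eps\rho\le C$ on the support of $\phi$ by \eqref{u2}. Hence $\iint\phi\,r^{n-1}\rho^{\gamma+1}\le C$.

\smallskip
\emph{Step 4. Compactness of the entropy production.} Let $\psi\in C_c^\infty(\R)$. By \eqref{entropy},
\[
\partial_t\eta^\psi+\partial_rq^\psi=(\sigma_1\langle\psi'\rangle)_r-\sigma_1\langle\psi'\rangle_r+\frac{n-1}r\big\{G-q^\psi+(\sigma_1-\sigma_2)\langle\psi'\rangle\big\}.
\]
Here $\langle\psi'\rangle$ is bounded and $|G|+|q^\psi|\le C(\rho+\rho u^2+\rho^\gamma)$. So by \eqref{u1} and \eqref{u4}, all terms on the right except the first are bounded in $L^1_{\rm loc}$. By Step 3, \eqref{u1} and H\"older's inequality, $\sigma_1\to0$ in $L^\ell_{\rm loc}$, where $\frac1\ell=\frac12+\frac\gamma{2(\gamma+1)}<1$. Hence the left side is precompact in $W^{-1,\ell'}_{\rm loc}$ for some $\ell'>1$.

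The left side is also bounded in $W^{-1,\ell''}_{\rm loc}$ for some $\ell''>2$. For $\gamma\le3$ take $\ell''=\gamma+1$ and use Step 3. For $\gamma>3$ take $\ell''=(\gamma+\theta)/(1+\theta)$ and use \eqref{u5}. By interpolation it is precompact in $H^{-1}_{\rm loc}$.

\smallskip
\emph{Step 5. Passage to the limit.} By Lemma \ref{lem-CP}, a subsequence of $(\rho^\eps,\rho^\eps\bu^\eps)$ converges a.e.\ to some $(\rho,\mathbf m)$. The bound \eqref{u5} includes the center. It shows that $\rho^\eps$, $p^\eps$, $\rho^\eps|u^\eps|$ and $\rho^\eps|u^\eps|^2$ are equi-integrable on bounded subsets of $[0,\infty)\times\R^n$. On $\{\rho>0\}$ the velocities converge a.e. On $\{\rho=0\}$ the momentum and the kinetic energy tend to zero in $L^1_{\rm loc}$, by \eqref{u5} and H\"older's inequality. The viscous stress tends to zero in $L^1$ by \eqref{u4}. We can therefore pass to the limit in the weak form of \eqref{CNS} on $[0,\infty)\times\R^n$. The energy bound follows from Fatou's lemma.

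Finally, the functions $r^\eps(t,\cdot)$ are increasing, and by \eqref{energy} the maps $t\mapsto r^\eps(t)\in L^2(dm)$ are uniformly Lipschitz. A set of monotone functions which is bounded in $L^2(dm)$ is precompact in $L^\ell(dm)$ for $\ell<2$, by Helly's theorem. So along a further subsequence $r^\eps\to r^*$ in $L^\ell(dm)$, locally uniformly in $t$, and $r^\eps_\infty$ converges in $L^\ell(dm)$. The constant in \eqref{scatter} does not depend on $\eps$, so \eqref{unif} follows. This completes the proof of Theorem \ref{thm3}.\qed

\begin{thebibliography}{99}\small

\bibitem{BD} D. Bresch and B. Desjardins, Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model, \emph{Comm. Math. Phys.} 238 (2003).

\bibitem{BH} C. Burtea and B. Haspot, New effective pressure and existence of global strong solution for compressible Navier--Stokes equations with general viscosity coefficient in one dimension, \emph{Nonlinearity} 33 (2020).

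\bibitem{Cao} H. Cao, Nonlinear stability of linearly expanding Goldreich--Weber solutions for the Navier--Stokes--Poisson system with degenerate viscosity under radial perturbations, arXiv:2607.28960.

\bibitem{Che} J.-Y. Chemin, Dynamique des gaz \`a masse totale finie, \emph{Asymptotic Anal.} 3 (1990).

\bibitem{CHWY} G.-Q. Chen, L. He, Y. Wang and D. Yuan, Global solutions of the compressible Euler--Poisson equations with large initial data of spherical symmetry, \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem{CP} G.-Q. Chen and M. Perepelitsa, Vanishing viscosity limit of the Navier--Stokes equations to the Euler equations for compressible fluid flow, \emph{Comm. Pure Appl. Math.} 63 (2010).

\bibitem{CW} G.-Q. Chen and Y. Wang, Global solutions of the compressible Euler equations with large initial data of spherical symmetry and positive far-field density, \emph{Arch. Ration. Mech. Anal.} 243 (2022).

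\bibitem{CZZ} G.-Q. Chen, J. Zhang and S. Zhu, Global well-posedness of the vacuum free boundary problem for the degenerate compressible Navier--Stokes equations with large data of spherical symmetry, arXiv:2601.06620.

\bibitem{CZZ2} G.-Q. Chen, J. Zhang and S. Zhu, Global regular solutions of the compressible Navier--Stokes equations with nonlinear density-dependent viscosities and large initial data of spherical symmetry, arXiv:2605.17121.

\bibitem{CDNP} P. Constantin, T. D. Drivas, H. Q. Nguyen and F. Pasqualotto, Compressible fluids and active potentials, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020).

\bibitem{CS} D. Coutand and S. Shkoller, Well-posedness in smooth function spaces for the moving-boundary three-dimensional compressible Euler equations in physical vacuum, \emph{Arch. Ration. Mech. Anal.} 206 (2012).

\bibitem{DL} P. Daskalopoulos and K.-A. Lee, H\"older regularity of solutions of degenerate elliptic and parabolic equations, \emph{J. Funct. Anal.} 201 (2003).

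\bibitem{EM} C. L. Epstein and R. Mazzeo, Wright--Fisher diffusion in one dimension, \emph{SIAM J. Math. Anal.} 42 (2010).

\bibitem{Eth} S. N. Ethier, Differentiability preserving properties of Markov semigroups associated with one-dimensional diffusions, \emph{Z. Wahrsch. Verw. Gebiete} 45 (1978).

\bibitem{HJ} M. Had\v zi\'c and J. Jang, Expanding large global solutions of the equations of compressible fluid mechanics, \emph{Invent. Math.} 214 (2018).

\bibitem{HZ} B. Haspot and E. Zatorska, From the highly compressible Navier--Stokes equations to the porous medium equation -- rate of convergence, \emph{Discrete Contin. Dyn. Syst.} 36 (2016).

\bibitem{HXY} S. Hu, Z. Xin and Y. Yuan, Expanding solutions to the compressible Navier--Stokes equations with degenerate viscosities in spherical symmetry: global existence and inviscid limit, arXiv:2608.25394.

\bibitem{HPWWZ} F. Huang, R. Pan, T. Wang, Y. Wang and X. Zhai, Vanishing viscosity limit for isentropic Navier--Stokes equations with density-dependent viscosity, preprint (2010).

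\bibitem{HL} X. Huang and B. Li, Global regularity for 3D large spherically symmetric degenerate compressible Navier--Stokes equations with superlinear BD viscosity and far-field vacuum, arXiv:2610.32062.

\bibitem{HMZ} X. Huang, W. Meng and X. Zhang, On global classical and weak solutions with arbitrary large initial data to the multi-dimensional viscous Saint-Venant system and compressible Navier--Stokes equations subject to the BD entropy condition under spherical symmetry, arXiv:2512.15029.

\bibitem{JM} J. Jang and N. Masmoudi, Well-posedness of compressible Euler equations in a physical vacuum, \emph{Comm. Pure Appl. Math.} 68 (2015).

\bibitem{Kr} S. N. Kruzhkov, Nonlinear parabolic equations in two independent variables, \emph{Trudy Moskov. Mat. Obshch.} 16 (1967).

\bibitem{KS} N. V. Krylov and M. V. Safonov, A certain property of solutions of parabolic equations with measurable coefficients, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980).

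\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor, Kinetic formulation of the isentropic gas dynamics and $p$-systems, \emph{Comm. Math. Phys.} 163 (1994).

\bibitem{LXZ} T. Luo, Z. Xin and H. Zeng, Nonlinear asymptotic stability of the Lane--Emden solutions for the viscous gaseous star problem with degenerate density dependent viscosities, \emph{Comm. Math. Phys.} 347 (2016).

\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, On the implosion of a compressible fluid II: singularity formation, \emph{Ann. of Math.} 196 (2022).

\bibitem{Schr} M. R. I. Schrecker, Spherically symmetric solutions of the multi-dimensional, compressible, isentropic Euler equations, \emph{J. Differential Equations} 269 (2020).

\bibitem{SS} S. Shkoller and T. C. Sideris, Global existence of near-affine solutions to the compressible Euler equations, \emph{Arch. Ration. Mech. Anal.} 234 (2019).

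\bibitem{Sid} T. C. Sideris, Global existence and asymptotic behavior of affine motion of 3D ideal fluids surrounded by vacuum, \emph{Arch. Ration. Mech. Anal.} 225 (2017).

\bibitem{Vaz} J. L. V\'azquez, \emph{The Porous Medium Equation: Mathematical Theory}, Oxford Univ. Press, 2007.

\bibitem{XZZ} Z. Xin, J. Zhang and S. Zhu, Global-in-time well-posedness of classical solutions to the vacuum free boundary problem for the 1-D viscous Saint-Venant system with large data, arXiv:2504.10175.

\end{thebibliography}

\end{document}
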